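# A short real-variable proof of the boundary Minkowski content theorem for SLE$_\kappa(\underline\rho)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan proved that the boundary intersection of a multi-force-point SLE$_\kappa(\underline\rho)$ curve carries an atomless Minkowski content measure of full support, whose first two moments are the boundary Green's functions. We give a short proof of this theorem in the same generality, including the existence of the Green's functions. It uses only the Loewner flow on the real line. One moment bound, obtained from Itô's formula, handles both the multiple force points and the two-point correlations.

## 1. Introduction

Let $\kappa>0$, and let $\eta$ be a chordal SLE$_\kappa(\rho_1,\dots,\rho_m)$ in $\mathbb H$ from $w$ to $\infty$, with all force points on one side of $w$. After a reflection and a translation, they satisfy
$$w\le v_1\le\dots\le v_m=0,$$
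where $v_j=w$ means $w^+$. As in [Z], assume
$$\rho_1+\dots+\rho_j>-2\quad(1\le j\le m),\qquad \frac\kappa2-4<\rho:=\sum_j\rho_j<\frac\kappa2-2 .$$
Put
$$\lambda=2\rho+8-\kappa\in(0,4),\quad \gamma=\frac{\lambda}{2\kappa},\quad \alpha=(\rho+2)\gamma,\quad d=1-\alpha=\frac{(\rho+4)(\kappa-4-2\rho)}{2\kappa}\in(0,1),$$
$$G(x)=(x-w)^{-2\gamma}\prod_j(x-v_j)^{-\rho_j\gamma}\qquad(x>0).$$

Let $Z=\eta\cap[0,\infty)$. For $F\subset\mathbb R$, write $F^r$ for its closed $r$-neighbourhood and $|F|$ for its Lebesgue measure. Its $d$-dimensional Minkowski content is $\operatorname{Cont}(F)=\lim_{r\downarrow0}r^{-\alpha}|F^r|$, when the limit exists. The boundary relative to $Z$ is denoted by $\partial_Z$.

**Theorem.**

**(a)** For distinct $x,y>0$, the limits
$$G_1(x)=\lim_{r\downarrow0}r^{-\alpha}P[x\in Z^r],\qquad G_2(x,y)=\lim_{r,r'\downarrow0}(rr')^{-\alpha}P[x\in Z^r,\ y\in Z^{r'}]$$
exist. We have $G_1=2^\alpha c\,G$ with $c=c(\kappa,\rho)>0$, and $G_2(x,y)\asymp G(x)(y-x)^{-\alpha}$ for $x<y$.

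**(b)** Almost surely there is an atomless, locally finite measure $\mu$ with support exactly $Z$ such that $\operatorname{Cont}(F)=\mu(F)$ simultaneously for all compact $F\subset Z$ with $\mu(\partial_ZF)=0$. In particular, $\operatorname{Cont}(Z\cap I)=\mu(I)$ for all compact intervals $I$.

**(c)** For Borel functions $\phi\ge0$ on $[0,\infty)$ and $\Phi\ge0$ on $[0,\infty)^2$,
$$E\int\phi\,d\mu=\int\phi\,G_1\,dx,\qquad E\iint\Phi\,d\mu\,d\mu=\iint\Phi\,G_2\,dx\,dy .$$

**(d)** If $S\subset[0,\infty)$ is deterministic and compact and $|\partial S|=0$, then $\operatorname{Cont}(\eta\cap S)=\mu(S)$ almost surely.

Parts (b)–(d) are the main result of Zhan [Z, Theorem 6.17], where (d) is stated under the stronger hypothesis $\operatorname{Cont}(\partial S)=0$. Part (a), also due to Zhan, supplies the functions appearing in that result. Zhan additionally treats Green's functions defined by discs. These do not enter the theorem, and we do not consider them.

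### Previous work

For SLE$_\kappa$ without force points, Alberts–Sheffield [AS1] and Schramm–Zhou [SZ] found the dimension of $Z$. Alberts–Sheffield [AS2] constructed a covariant measure on it, and Lawler [L2] proved that its Minkowski content exists. For one force point, Miller–Wu [MW] found the dimension, and Wang–Wu [WW] gave one- and two-point estimates up to constants.

To my knowledge, the only previous proof of the full theorem is Zhan's. Its one-point part uses Jacobi polynomial expansions, an SDE comparison theorem, and a Radon–Nikodym estimate for merging force points. Its two-point part uses extremal length, a sum over all orders in which the curve can approach two points, and further estimates on returns and escapes.

### What is new

The proof below needs none of those steps, nor Koebe's theorems. It follows the increasing process
$$Q_t(x,y)=\frac{(y-x)\,g_t'(y)}{g_t(y)-g_t(x)} .$$
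The inequality $Q\ge1$ gives the one-point upper bound. The new ingredient is Lemma 2, which bounds moments of $Q$ under two changes of measure by a single computation. One bound reduces the one-point limit to the case of one force point. The other gives the two-point limit.

Several ideas are borrowed. The local martingale $M$ is from [SW]. Stopping at the swallowing time of the first interval is from [AS1]. Lemma 2 plays the role that an exact hypergeometric martingale plays in [SZ]. The diffusion and sandwich in Section 4, and the passage from $L^2$ to almost sure convergence, follow [LR, L2, Z]. No estimate from these papers is assumed.

## 2. The Loewner flow on the line

### Standard facts

We use the following basic properties of SLE$_\kappa(\underline\rho)$ [MS, Section 2 and Theorem 1.3] and of Loewner chains generated by curves [L1].

* The Loewner maps satisfy $\partial_tg_t=2/(g_t-W_t)$ and are generated by the continuous curve $\eta$. The driving and force point processes $W\le V^1\le\dots\le V^m$ are continuous. With $A^j=V^j-W$, each $1/A^j$ is locally integrable in time, and
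$$dW=\sqrt\kappa\,dB-\sum_j\frac{\rho_j}{A^j}\,dt,\qquad dV^j=\frac{2}{A^j}\,dt .$$
* The laws are covariant under scaling and translation. Let $(\mathcal F_t)$ be the usual augmented filtration. Given $\mathcal F_\tau$, for a finite stopping time $\tau$, the image of the future under $g_\tau$ is an SLE$_\kappa(\underline\rho)$ started from $(W_\tau,V^1_\tau,\dots,V^m_\tau)$.
* Let $T_x=\inf\{t:\eta(t)\in[x,\infty)\}$. For $x>w$, this is the time at which $g_t(x)-W_t$ reaches $0$. After $T_x$ the curve visits no new point of $[w,\eta(T_x)]$.

Call the process *standard* if $w=v_1=\dots=v_m=0$. It then has one force point, of weight $\rho$, at $0^+$. At time $T_z$, $z\ge0$, all the $A^j$ vanish, so the recentred future is standard.

We study
$$J_r(y)=r^{-\alpha}\,\mathbf 1\{Z\cap[y-r,y)\ne\emptyset\},$$
which equals $r^{-\alpha}\mathbf 1\{T_{y-r}<T_y\}$ when $r\le y$.

### Notation and elementary inequalities

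Write
$$A=A^1,\qquad K=\max_{0\le j\le m}(\rho_1+\dots+\rho_j)\ge0,\qquad a_0=\frac{4-\lambda}{2\kappa}=\frac12-\frac{\rho+2}\kappa\in(0,\tfrac12).$$
Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $\kappa,\rho,K$.

Summation by parts gives
$$-2b_1\le\sum_j\rho_jb_j\le Kb_1\qquad\text{whenever }b_1\ge\dots\ge b_m\ge0. \tag{1}$$
Taking $b_j=\log((x-v_j)/x)$ shows that
$$G(x)\le x^{-\alpha}. \tag{2}$$

For $0<x<y$, and times $t\le T_x$ with $t<T_y$, set
$$X=g_t(x)-W_t,\quad Y=g_t(y)-W_t,\quad \theta=\frac XY,\quad \psi=\frac{X-A}{Y-A}\le\theta,\quad Q=Q_t(x,y).$$
For $0<a\le1$, the upper bound in (1) gives, for almost every $t<T_x$,
$$\sum_j\rho_j\Big(\frac X{A^j}-1\Big)\le K\,\frac{X-A}{X}\,\frac XA\le K\Big(\frac{X-A}X\Big)^a\frac XA . \tag{3}$$

The Loewner equation gives
$$\partial_t\log g_t'(y)=-\frac2{Y^2},\qquad \partial_t\log(Y-X)=-\frac2{XY},\qquad \partial_t\log(X-A^j)=-\frac2{A^jX}. \tag{4}$$
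In terms of the clock $d\ell=(1-\theta)X^{-2}dt$, it follows that
$$d\log Q=2\theta\,d\ell,\qquad d\log\psi=-2\frac XA\,d\ell . \tag{5}$$
Thus $Q$ increases from $1$, while $\psi$ and $Q\psi$ decrease. Hence
$$1\le Q\le1/\psi . \tag{6}$$
Let $H=1-\psi$ and $\varepsilon=HQ=(y-x)g_t'(y)/(Y-A)$. Then (6) says
$$\frac{\varepsilon}{1+\varepsilon}\le H\le\varepsilon . \tag{7}$$

By the first identity in (4), $g_t'\le1$ and $g_t$ is convex on $\{y>w:T_y>t\}$. Applying convexity to $z<x<y$ and letting $t\uparrow T_z$ gives
$$\theta_{T_z}\le\frac{x-z}{y-z}\qquad\text{on }\{T_z<T_x\},\quad 0<z<x. \tag{8}$$

### The local martingale

For $t<T_y$ define
$$M_t(y)=g_t'(y)^\alpha\,Y^{-2\gamma}\prod_j(Y-A^j)^{-\rho_j\gamma},$$
and set $M_t(y)=0$ for $t\ge T_y$. We have $dY=(2/Y+\sum_j\rho_j/A^j)\,dt-\sqrt\kappa\,dB$. So (4) and Itô's formula give
$$d\log M(y)=\frac{\lambda}{\sqrt\kappa\,Y}\,dB-\frac{\lambda^2}{2\kappa Y^2}\,dt . \tag{9}$$
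Thus $M(y)$ is a positive local martingale on $[0,T_y)$, started at $G(y)$.

Apply (2) to the configuration at time $t$ and use $A^m\le X$. For $t\le T_x$ with $t<T_y$, this gives
$$M_t(y)\le\Big(\frac{Q_t(x,y)}{y-x}\Big)^\alpha,\qquad\text{with equality at }t=T_x. \tag{10}$$
The equality holds because $X$ and all the $A^j$ vanish at $T_x$.

**Lemma 1.** Let $y>0$.

1. Almost surely $T_y<\infty$, and $Z$ is closed.
2. For $r<y$ we have $J_r(y)\le M_{T_{y-r}}(y)$. For all $r>0$ we have $EJ_r(y)\le y^{-\alpha}$.
3. Almost surely $y\notin Z$, and $M_t(y)\to0$ as $t\uparrow T_y$.

*Proof.* 1. Take $a=a_0$. The drift of $Y^a$ is
$$aY^{a-2}\Big[-\frac{\kappa a}2+\sum_j\rho_j\Big(\frac Y{A^j}-1\Big)\Big]dt .$$
By (3) and (4), with $Y$ in place of $X$,
$$Y^a+\frac K2(Y-A)^a+\frac{\kappa a^2}2\int_0^tY_s^{a-2}\,ds$$
is a nonnegative local supermartingale on $[0,T_y)$. It is therefore almost surely bounded. So both $Y$ and $\int Y^{a-2}ds$ are bounded, which forces $T_y<\infty$. The set $Z\cap[0,y]=\eta[0,T_y]\cap[0,y]$ is then compact.

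2. The first claim follows from the equality in (10) and $Q\ge1$. For $r<y$, optional stopping and Fatou's lemma then give $EJ_r(y)\le G(y)\le y^{-\alpha}$. For $r\ge y$, simply $J_r(y)\le y^{-\alpha}$.

3. We have $P[y\in Z]\le r^\alpha EJ_r(y+r)\to0$. Hence $y'=\eta(T_y)>y$ almost surely, and $T_{y'}=T_y$. By convexity,
$$(y'-y)\,g_t'(y)\le g_t(y')-W_t\to0\qquad(t\uparrow T_y).$$
So $\int_0^{T_y}Y^{-2}dt=\infty$ by (4), and $\log M_t(y)\to-\infty$ by (9). ∎

## 3. The moment bound

**Lemma 2.** There is $\beta=\beta(\kappa,\rho)\in(0,1)$ with the following property. Let $0<x<y$, and let $(u,k)$ be either $(x,\alpha+\beta)$ or $(y,\beta)$. Then for every stopping time $\tau\le T_x$,
$$E\big[M_\tau(u)\,(Q_\tau^k-1);\ \tau<T_u\big]\le C\,G(u)\,\theta_0^{\beta}.$$

*Proof.* Put $a=\min(1,4/\kappa)$ if $u=x$, and $a=a_0$ if $u=y$. We have $2\alpha<2<\rho+4$ and $2\alpha=\lambda(\rho+2)/\kappa<4(\rho+4)/\kappa$. So we can choose $\beta>0$ such that, in both cases,
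$$2k<a(\rho+4)\qquad\text{and}\qquad\beta\le a/2 .$$

By Fatou's lemma, we may replace $\tau$ by $\tau\wedge n\wedge\inf\{t:X_t\le1/n\}$. Then $Q$ is bounded up to time $\tau$, and $M_\tau(u)/G(u)$ is the density of a probability measure $P^*$. By (9) and Girsanov's theorem, under $P^*$ the process $W$ has the extra drift $\lambda\,dt/U$, where $U=g_t(u)-W_t$. Therefore
$$d\log\theta=\Big[\Big(2-\frac\kappa2\Big)(1+\theta)+\sum_j\rho_j\frac X{A^j}-\lambda\frac XU\Big]d\ell-\sqrt\kappa\,\frac{1-\theta}X\,dB^*$$
for a $P^*$-Brownian motion $B^*$. The quadratic variation is $\kappa(1-\theta)\,d\ell$. By (5), the drift of $\theta^aQ^k$ is
$$\theta^aQ^k\Lambda(\theta)\,d\ell+a\,\theta^aQ^k\sum_j\rho_j\Big(\frac X{A^j}-1\Big)d\ell, \tag{11}$$
where
$$\Lambda(\theta)=a\Big[\Big(2-\frac\kappa2\Big)(1+\theta)+\rho-\lambda\frac XU+\frac{a\kappa}2(1-\theta)\Big]+2k\theta .$$

Since $X/U$ is either $1$ or $\theta$, the function $\Lambda$ is affine. Its endpoint values are
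$$\Lambda(1)=2k-a(\rho+4),\qquad \Lambda(0)=\begin{cases}\frac a2(a\kappa-4-\lambda),&u=x,\\[2pt] \frac a2(a\kappa-4+\lambda),&u=y,\end{cases}$$
and all are negative. Also $\theta^a\ge\theta$ and $d(Q^k)=2k\theta Q^kd\ell$. Hence the first term of (11) is at most $-c_0\,d(Q^k)$ for a constant $c_0>0$.

By (3), (5) and $(X-A)/Y\le\psi$, the second term of (11) is at most
$$aKQ^k\psi^a\frac XA\,d\ell=\frac K2\,Q^k\,d(-\psi^a).$$

Put $N=E^*[Q_\tau^k]\in[1,\infty)$. The martingale part of $\theta^aQ^k$ has a bounded integrand up to $\tau$, and $\theta^aQ^k\ge0$. Taking expectations gives
$$c_0(N-1)\le\theta_0^a+\frac K2\,E^*\!\int_0^\tau Q^k\,d(-\psi^a).$$
Let $p=\min(a,k)/2$. By (6) and the monotonicity of $Q$, we have $Q_t^k\le Q_\tau^{k-p}\psi_t^{-p}$ for $t\le\tau$. The last integral is thus at most
$$Q_\tau^{k-p}\int_0^{\psi_0}a\,s^{a-p-1}ds\le2\,\theta_0^{a/2}\,Q_\tau^{k-p}.$$
Jensen's inequality now yields $N-1\le C\theta_0^{a/2}N^{1-p/k}$. Since $\theta_0\le1$, this first gives $N\le C$, and then $N-1\le C\theta_0^{a/2}$. ∎

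The lemma remains true if $\beta$ is decreased, and we decrease it below when needed.

Let $0<z<y$. By (10) and the case $u=y$ of Lemma 2, the variables $M_\tau(y)$, for stopping times $\tau\le T_z$, are bounded in $L^{1+\beta/\alpha}$. By Lemma 1, $M(y)$ is continuous at $T_y$. So $M_{t\wedge T_z}(y)$ is a uniformly integrable martingale. Consequently
$$E^y[\xi]=E[M_{T_z}(y)\,\xi]/G(y),\qquad \xi\ \ \mathcal F_{T_z}\text{-measurable},$$
defines probability measures that are consistent in $z<y$, and under which $T_z<T_y$. Lemma 2 gives
$$E^y\big[Q_{T_z}(z,y)^\beta\big]\le C,\qquad E^x\big[Q_{T_z}(x,y)^{\alpha+\beta}\big]\le C\qquad(0<z<x<y). \tag{12}$$

## 4. The one-point limit

The Jacobi equation
$$dR=\tfrac12\big[(\rho+4)(1-R)-(\rho+2)R\big]ds+\sqrt{\tfrac\kappa2R(1-R)}\;d\tilde B \tag{13}$$
defines a diffusion on $[0,1]$. Uniqueness follows from the Yamada–Watanabe theorem.

**Lemma 3.** There is a probability measure $\pi$ such that, from any starting point, the law of $R_s$ is within $Ce^{-\beta s}$ of $\pi$ in total variation.

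*Proof.* Take $a=a_0$. While $R<1$, the drift of $(1-R)^a$ is
$$-\tfrac a4(1-R)^{a-1}\big[\kappa aR+2(\rho+4)(1-R)\big]\le-1/C .$$
So the hitting time of $1$ has mean at most $C$ from every starting point. By the Markov property it has a uniform exponential tail.

Two independent copies meet no later than the time at which the initially lower one hits $1$. Letting them coalesce shows that any two initial laws give time-$s$ laws within $Ce^{-\beta s}$ of each other. Comparing $R_s$ with $R_{s+s'}$ shows that the laws are Cauchy at this rate. ∎

**Lemma 4.** For the standard process, $q(r):=EJ_r(1)$ satisfies $q(r)=c+O(r^\beta)$ on $(0,1]$, for some $c\in[0,1]$.

*Proof.* For $R\in(0,1]$, consider the process with one force point, of weight $\rho$, at $0$, started from $w=1-1/R$. For $h\in(0,1)$ let
$$f(R,h)=R^{-2\gamma}P[T_{1-h}<T_1].$$
This increases with $h$. Since $G(1)=R^{2\gamma}$ for this process, Lemma 1 gives $0\le f(R,h)\le h^\alpha$.

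Now run the standard process with $x=1-r$ and $y=1$, and put $R_t=(Y-A)/Y$. In the notation of (7),
$$M_t(1)=(\varepsilon_t/r)^\alpha R_t^{2\gamma}.$$
Fix $\delta\in[r,1)$ and let $\sigma=\inf\{t<T_1:\varepsilon_t=\delta\}$. The martingale $M_{t\wedge\sigma}(1)$ is bounded, and by Lemma 1 it ends at $0$ if $\sigma=\infty$. Its terminal value is thus the density of a probability measure $P^*$ under which $\sigma<\infty$.

If $T_x<T_1$, then $\varepsilon_{T_x}\ge H_{T_x}=1$, so $\sigma<T_x$. The Markov property at $\sigma$ therefore gives
$$q(r)=r^{-\alpha}E\big[R_\sigma^{2\gamma}f(R_\sigma,H_\sigma);\ \sigma<\infty\big]=\delta^{-\alpha}E^*f(R_\sigma,H_\sigma). \tag{14}$$

Use the clock $s=\log(\varepsilon_t/r)$. By (4), (9) and Girsanov's theorem, under $P^*$,
$$ds=\frac{2R}{AY}\,dt,\qquad \frac{dR}R=\Big[\frac{2\rho+6}{Y^2}-\frac{\rho+2}{AY}\Big]dt+\frac{\sqrt\kappa}Y\,dB^* .$$
Since $A=(1-R)Y$, this is (13). So $R_\sigma$ has the law of that diffusion at time $\log(\delta/r)$.

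Let $r\le h<1/2$. By (7), the choice $\delta=h$ gives $H_\sigma\le h$, and the choice $\delta=h/(1-h)$ gives $H_\sigma\ge h$. Insert each choice in (14), and apply Lemma 3 to the function $h^{-\alpha}f(\cdot,h)$, whose values lie in $[0,1]$. We obtain
$$\Big|q(r)-h^{-\alpha}\!\int f(R,h)\,\pi(dR)\Big|\le h+C(r/h)^\beta .$$
For $r'\le r<1/4$, apply this to both $r$ and $r'$ with $h=\sqrt r$. It gives $|q(r)-q(r')|\le Cr^{\beta/2}$, which proves the lemma after decreasing $\beta$. ∎

Return to general force points. Let $0<z\le x=y-r$. On $\{T_z<T_y\}$ the future after $T_z$ is standard. The conditional probability of $\{T_x<T_y\}$ is therefore $H^\alpha q(H)$, while $M(y)=(\varepsilon/r)^\alpha$, all evaluated at $T_z$. By (7) and Lemma 4, $(H/\varepsilon)^\alpha q(H)$ lies in $[0,1]$ and equals $c+O(\varepsilon^\beta)$. Thus
$$E[J_r(y)\mid\mathcal F_{T_z}]=M_{T_z}(y)\,(c+\Delta),\qquad 0\le c+\Delta\le1,\qquad |\Delta|\le C\Big(\frac{r\,g_{T_z}'(y)}{Y_{T_z}}\Big)^\beta . \tag{15}$$
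On $\{T_z=T_y\}$ both sides of the identity vanish.

At time $T_z$ we have $g'(y)/Y=Q(z,y)/(y-z)$. So the first bound in (12) gives
$$E^y|\Delta|\le C\Big(\frac r{y-z}\Big)^\beta . \tag{16}$$
Taking $z=y/2$, we conclude that
$$EJ_r(y)=G(y)\big(c+O((r/y)^\beta)\big),\qquad r\le y/2 . \tag{17}$$

Moreover $c>0$. Indeed, (10), (12) and Jensen's inequality give
$$EJ_r(y)=G(y)\,E^y\big[Q_{T_x}(x,y)^{-\alpha}\big]\ge G(y)/C .$$
Since $P[x\in Z^r]=(2r)^\alpha EJ_{2r}(x+r)$, (17) proves that $G_1=2^\alpha c\,G$.

## 5. The two-point limit

**Proposition 5.** Let $0<x<y$, $L=y-x$ and $Q=Q(x,y)$. The limit
$$\Gamma(x,y)=\lim_{z\uparrow x}E^x[Q_{T_z}^\alpha]$$
exists and lies in $[1,C]$. There is a constant $\zeta\in(0,d)$ such that, for all $r,r'>0$,
$$\big|E[J_r(x)J_{r'}(y)]-c^2G(x)L^{-\alpha}\Gamma(x,y)\big|\le Cx^{-\alpha}L^{-\alpha}\delta^\zeta,\qquad \delta=\frac{\max(r,r')}{\min(x,L)} . \tag{18}$$

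*Proof.* The limit exists and lies in $[1,C]$ by (12), because $Q$ increases from $1$.

Let $0<z\le z'<x$. For the process restarted at $T_z$, with marked points $g_{T_z}(x)$ and $g_{T_z}(y)$, the analogues of $Q_t$ and $M_t(x)/G(x)$ are $Q_{T_z+t}/Q_{T_z}$ and $M_{T_z+t}(x)/M_{T_z}(x)$. Apply Lemma 2 to that process, and then use (8) and (12):
$$0\le E^x\big[Q_{T_{z'}}^\alpha-Q_{T_z}^\alpha\big]\le C\,E^x\big[Q_{T_z}^\alpha\theta_{T_z}^\beta\big]\le C\Big(\frac{x-z}L\Big)^\beta . \tag{19}$$

Suppose that $r<x$ and $r'<L$. Let $\tau=T_{x-r}$, and on $\{\tau<T_x\}$ let $\xi=J_r(x)/M_\tau(x)$. This variable is $\mathcal F_\tau$-measurable and lies in $[0,1]$ by Lemma 1. On the same event,
$$\frac{g_\tau'(y)}{Y_\tau}=\frac{(1-\theta_\tau)Q_\tau}L .$$
Conditioning on $\mathcal F_\tau$ and using (15) at $y$, we get
$$E[J_r(x)J_{r'}(y)]=G(x)L^{-\alpha}\,I,\qquad I=E^x\big[\xi\,(1-\theta_\tau)^\alpha Q_\tau^\alpha\,(c+\Delta)\big],$$
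where $0\le c+\Delta\le1$ and $|\Delta|\le C(r'Q_\tau/L)^\beta$.

In particular, $E[J_r(x)J_{r'}(y)]\le Cx^{-\alpha}L^{-\alpha}$ by (2) and (12). This bound also holds when $r\ge x$ or $r'\ge L$: use $J_r(x)\le x^{-\alpha}$ or $J_{r'}(y)\le L^{-\alpha}$, and apply Lemma 1 to the other factor. This proves (18) for $\delta\ge1$.

Now let $\delta<1$. Put $z=x-\sqrt\delta\min(x,L)$ and $\sigma=T_z$, so that $0<z\le x-r$. By (8), $\theta_\tau\le\delta$. Using (12) and then (19),
$$I=c\,E^x[\xi Q_\tau^\alpha]+O(\delta^\beta)=c\,E^x[\xi Q_\sigma^\alpha]+O(\delta^{\beta/2}).$$
Next condition on $\mathcal F_\sigma$ and use (15) at $x$:
$$E^x[\xi Q_\sigma^\alpha]=\frac{E[J_r(x)Q_\sigma^\alpha]}{G(x)}=E^x\big[(c+\Delta')Q_\sigma^\alpha\big].$$
Here $|\Delta'|\le1$, and $E^x|\Delta'|\le C\delta^{\beta/2}$ by (16). Hölder's inequality and (12) give
$$E^x\big[|\Delta'|Q_\sigma^\alpha\big]\le C\big(E^x|\Delta'|\big)^{\beta/(\alpha+\beta)}\le C\delta^{\beta^2/(2\alpha+2\beta)} .$$
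Finally, $E^x[Q_\sigma^\alpha]=\Gamma(x,y)+O(\delta^{\beta/2})$ by (19). Hence $I=c^2\Gamma(x,y)+O(\delta^\zeta)$ for any sufficiently small $\zeta>0$. ∎

Fixed positive points almost surely miss the closed set $Z$. So $E[J_r(x)J_{r'}(y)]$ is continuous in $(x,y)$ for $x>r$ and $y>r'$. The convergence in (18) is locally uniform, so $\Gamma$ is continuous. Applying (18) to $J_{2r}(x+r)J_{2r'}(y+r')$ now gives
$$G_2(x,y)=4^\alpha c^2\,G(x)\,(y-x)^{-\alpha}\,\Gamma(x,y)\qquad(0<x<y).$$
This completes the proof of (a).

## 6. The measure

### Convergence and moments

Let $\mu_r(dy)=2^\alpha J_r(y)\,dy$. This is a measure on $\mathbb R$ carried by $(0,\infty)$. Extend $G_1$ and $G_2$ by zero.

Let $\phi,\chi$ be bounded Borel functions with bounded support; constants may now depend on them. By (17), Lemma 1 and dominated convergence, $E\mu_r(\phi)\to\int\phi\,G_1$. Since $\alpha+\zeta<1$, we can integrate (18) to get
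$$E[\mu_r(\phi)\mu_{r'}(\chi)]=\iint\phi(x)\chi(y)\,G_2(x,y)\,dx\,dy+O\big(\max(r,r')^\zeta\big). \tag{20}$$
Expanding the square shows that $E(\mu_r(\phi)-\mu_{r'}(\phi))^2=O(r^\zeta)$ for $r'\le r$. Hence $\mu_r(\phi)$ converges in $L^2$, with mean square error $O(r^\zeta)$.

Along $r_n=n^{-2/\zeta}$ these errors are summable, so the convergence is almost sure. If $\phi\ge0$, then $r^\alpha\mu_r(\phi)$ increases with $r$. Since $r_{n+1}/r_n\to1$, the convergence is then almost sure as $r\downarrow0$ through all real values.

Apply this to $\phi=\mathbf 1_{[0,b]}$ for all rational $b>0$. Almost surely the distribution functions converge on a dense set, so $\mu_r$ converges vaguely on $\mathbb R$ to a locally finite measure $\mu$. Since $Z$ is closed, $\operatorname{supp}\mu\subset Z$.

For $\phi,\chi\in C_c(\mathbb R)$, the $L^2$ convergence gives
$$E\mu(\phi)=\int\phi\,G_1,\qquad E[\mu(\phi)\mu(\chi)]=\iint\phi(x)\chi(y)\,G_2(x,y)\,dx\,dy .$$
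These identities determine the measures $E\mu$ and $E[\mu\otimes\mu]$, which proves (c). In particular $\mu\otimes\mu$ almost surely gives no mass to the diagonal. So $\mu$ has no atoms.

### Minkowski content

The measure $\nu_r=r^{-\alpha}\mathbf 1_{Z^r}\,dy$ is the translate of $\mu_{2r}$ by $-r$. Thus $\nu_r\to\mu$ vaguely, almost surely. On this event the following argument is deterministic.

Let $F\subset Z$ be compact and put $F_*=\overline{Z\setminus F}$. For $r<\delta$ we have
$$Z^r\setminus F_*^\delta\ \subset\ F^r\ \subset\ Z^r\cap F^\delta .$$
The set $\mathbb R\setminus F_*^\delta$ is open and $F^\delta$ is compact. Vague convergence therefore gives
$$\mu(\mathbb R\setminus F_*^\delta)\le\liminf_{r\downarrow0}r^{-\alpha}|F^r|\le\limsup_{r\downarrow0}r^{-\alpha}|F^r|\le\mu(F^\delta).$$
As $\delta\downarrow0$, the outer terms tend to $\mu(F)-\mu(\partial_ZF)$ and $\mu(F)$. This proves the content assertion in (b).

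For compact $S$ we have $\partial_Z(Z\cap S)\subset\partial S$. For intervals, $\mu(\partial S)=0$ because $\mu$ has no atoms. For deterministic $S$ with $|\partial S|=0$, (c) gives $\mu(\partial S)=0$ almost surely. This proves (d).

### Full support

First consider the standard process. By scaling, the probability that $\mu[0,b]=\operatorname{Cont}(Z\cap[0,b])$ is positive does not depend on $b>0$. By (c) it is not zero. Letting $b\downarrow0$ gives $P[0\in\operatorname{supp}\mu]>0$.

This event belongs to $\mathcal F_{T_b}$ for every $b>0$, and $T_b\downarrow0$ almost surely by scaling. The filtration is generated by the Bessel process $A/\sqrt\kappa$. Blumenthal's zero–one law therefore gives $0\in\operatorname{supp}\mu$ almost surely.

In general, fix a rational $x\ge0$, and let $D_x=\eta(T_x)=\min(Z\cap[x,\infty))$. The map $g_{T_x}-W_{T_x}$ is an increasing diffeomorphism from $(D_x,\infty)$ onto $(0,\infty)$. It carries $Z\cap(D_x,\infty)$ onto $Z'\cap(0,\infty)$, where $Z'$ comes from a standard process.

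By the standard case and the absence of atoms, $Z'$ has positive content in compact subintervals of $(0,\infty)$ arbitrarily near $0$. Bi-Lipschitz maps preserve positivity of lower Minkowski content. Hence $D_x\in\operatorname{supp}\mu$ almost surely.

The points $D_x$ are dense in $Z$, since $x\le D_x\le z$ whenever $0\le x\le z\in Z$. So $\operatorname{supp}\mu=Z$, and the theorem is proved. ∎

**Remark.** Zhan's identification of $\mu$ with the Alberts–Sheffield measure also follows. Let $b>0$ and $\phi\in C_c((b,\infty))$. On $\{t<T_b\}$, (17) for the process restarted at $t$ gives $E[J_r(y)\mid\mathcal F_t]\to cM_t(y)$, uniformly on $\operatorname{supp}\phi$. Together with the $L^2$ convergence, this identifies the conditional mean of $\mu$ on the unswallowed half-line. On the swallowed part, $\mu$ is $\mathcal F_t$-measurable and carried by $\eta[0,t]$. Hence, for bounded Borel $S\subset(0,\infty)$,
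$$E[\mu(S)\mid\mathcal F_t]=\mu(S\cap\eta[0,t])+2^\alpha c\int_SM_t(y)\,dy .$$
When all $\rho_j=0$, this is, up to the factor $2^\alpha c$, the Doob–Meyer decomposition that defines the measure of [AS2].
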